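\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=2.8cm,footskip=1cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\betac}{\beta_{\mathrm{c}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
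\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Analyticity in Ising models with dipolar interactions]{Spectral condition and analyticity in Ising models with dipolar interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add to the Ising model on \(\Z^d\) a pair interaction \(gK\) of Calder\'on--Zygmund type. The main example is the dipolar interaction in \(d=3\), which is not absolutely summable. We prove that the pressure is jointly analytic in \((\beta,h,g)\) whenever \(|g|\,\omega(K)\chi(\beta)<1\), where \(\omega(K)\) is the width of the spectrum of \(K\) and \(\chi\) is the susceptibility of the nearest-neighbour model. The field is arbitrary, the region extends up to \(\betac\), and the constant \(1\) is optimal.
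\end{abstract}

\maketitle

\section{Introduction}

The spins of a real magnet interact through dipolar forces as well as through a short range exchange. This note shows that such forces create no singularity of the free energy in an explicit region of parameters. The region contains every point \((\beta,h)\) with \(\beta<\betac\) once the dipolar coupling is below a fixed multiple of the inverse susceptibility.

For the exchange interaction alone, analyticity is known away from the coexistence line, see~\cite{Ott} and the references there. The dipolar kernel decays like \(|x|^{-d}\), so neither the usual high temperature expansions nor the theory of complete analyticity~\cite{DS} apply to it. The existence of the free energy goes back to Griffiths~\cite{Griffiths}. As far as we know, analyticity in the presence of dipolar forces has only been established in perturbative regimes: Gaw\c{e}dzki and Kupiainen~\cite{GK} and Brydges and Yau~\cite{BY} proved it for dipole gases at small activity (see also~\cite{Dimock}).

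Conditions on the spectrum of the interaction are known to give log-Sobolev inequalities~\cite{BB,BD}. For matrices with bounded absolute row sums, they also give locality of the free energy~\cite{MR}. Neither statement implies analyticity. The recent passage from coupling bounds to zero-freeness~\cite{SS} concerns graphs of bounded degree.

The proof expands around an interacting measure on large blocks, as is done for short range models in~\cite{OP,Ott}. Here that measure contains the exchange and the part of \(K\) of range \(R\gg1\). We control it by combining the inequality of Ding, Song and Sun~\cite{DSS} with the convexity argument of~\cite{BB,BD}. Its response to slowly varying fields is Gaussian up to an error which vanishes as \(R\to\infty\), and this supplies the small parameter that the model lacks. The remaining scales are integrated with the renormalisation group of~\cite{BY}, in the finite range form of~\cite{Brydges}, with nearly optimal large field weights in the spirit of~\cite{ABKM}. We do not construct a stable manifold. The relevant and marginal couplings are derivatives of a pressure with respect to the magnetic field, and we bound them by Cauchy's inequality.

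\section{The model and main results}

\subsection{Notation}

Throughout, \(d\geq2\), \(N\) is a power of \(2\) and \(\bbT=(\Z/N\Z)^d\). Distances are taken in the sup norm. We write \(\scal{\phi}{\phi'}=\sum_x\phi_x\phi'_x\), and \(\norm{\phi}_X\), \(\norm{\phi}_{p,X}\) for the \(\ell^2\) and \(\ell^p\) norms of the restriction of \(\phi\) to \(X\). Operator norms are \(\ell^2\) norms unless stated otherwise.

A \emph{symbol} is a real, even, \(2\pi\)-periodic function of \(k\in\R^d\), and \(|k|\) is the distance from \(k\) to \((2\pi\Z)^d\). The same letter denotes the associated convolution operator on \(\Z^d\), and the one on \(\bbT\), whose eigenvalues are the values of the symbol on \(\frac{2\pi}{N}\Z^d\). An operator has \emph{range} \(r\) if its entries vanish between sites at distance larger than \(r\). We set
\[
\lambda(k)=\sum_{i=1}^d(2-2\cos k_i),\qquad \theta_r=(1+r^2\lambda)^{-d-1}.
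\]

The proof involves three large parameters \(L,M,R\), chosen in this order. Constants \(c,C\) may depend on \(d\), on \(K\) and on the point around which we expand, but not on \(N,L,M,R\). Constants \(C_M\) may also depend on \(L\) and \(M\). The notation \(o(1)\) refers to \(R\to\infty\), uniformly in \(N\). The letter \(\tau\) stands for any quantity bounded by \(\exp(-R^{c})\) for large \(R\), so it absorbs powers of \(R\).

\subsection{Ising model with a singular interaction}

A symbol \(K\) is \emph{admissible} if it is smooth away from \(0\) and, for every multi-index \(\gamma\),
\begin{equation}\label{eq:Mikhlin}
|\partial^\gamma K(k)|\leq C_\gamma|k|^{-|\gamma|}\qquad(k\neq0).
\end{equation}
The value \(K(0)\) is arbitrary. The \emph{width} of \(K\) is \(\omega(K)=\sup K-\inf K\), the origin being included. Define
\begin{equation}\label{eq:Z}
Z_N(\beta,h,g)=\sum_{\sigma\in\{\pm1\}^{\bbT}}\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x+\frac g2\scal{\sigma}{K\sigma}\Big),
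\end{equation}
and \(\psi=\lim_{N\to\infty}N^{-d}\log Z_N\) when the limit exists.

The example to have in mind is the kernel \((3x_3^2-|x|_2^2)/|x|_2^5\) on \(\Z^3\setminus\{0\}\). By Ewald summation, its symbol is smooth away from \(0\) and differs from \(-4\pi k_3^2/|k|_2^2\) by a smooth function near \(0\). The choice of \(K(0)\) corresponds to the choice of a summation convention for the periodic images.

Let \(\betac\) be the critical point of the nearest-neighbour ferromagnet, and let \(\chi(\beta)\) be its zero field susceptibility at inverse temperature \(|\beta|\). It is finite and continuous for \(|\beta|<\betac\)~\cite{ABF}, and \(\chi(0)=1\).

\subsection{Results}

\begin{theorem}\label{thm:main}
Let \(K\) be admissible. The pressure \(\psi\) exists and is real analytic on
\[
\Omega=\big\{(\beta,h,g)\in\R^3:\ |\beta|<\betac,\ |g|\,\omega(K)\chi(\beta)<1\big\}.
\]
\end{theorem}

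In zero field, \(\psi\) is also the pressure of a sample of any shape.

\begin{corollary}\label{cor:free}
Let \((\beta,0,g)\in\Omega\). For finite \(V\subset\Z^d\), define \(Z_V\) as in~\eqref{eq:Z}, with free boundary conditions and the kernel of \(K\) on \(\Z^d\). Then \(|V|^{-1}\log Z_V\to\psi(\beta,0,g)\) along every van Hove sequence. In particular this limit is analytic in \((\beta,g)\).
\end{corollary}

Both statements will be deduced from a zero-free region, proved under the following normalisation.
\begin{enumerate}[label=(H)]
\item\label{hyp} \(K\) is admissible, \(K(0)=0\), and \(c_0\leq K\leq1-c_0\) away from \(0\), for some \(c_0>0\). The point \(z_0=(\beta_0,h_0,s_0)\in\R^3\) satisfies \(|\beta_0|<\betac\), \(s_0\geq0\) and \(s_0^2\chi(\beta_0)<1\).
\end{enumerate}

\begin{theorem}\label{thm:zerofree}
Under~\ref{hyp}, there is a neighbourhood of \(z_0\) in \(\bbC^3\) on which \(Z_N(\beta,h,s^2)\neq0\) for all large \(N\).
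\end{theorem}

\begin{remark}
The constant \(1\) in \(\Omega\) cannot be increased. The symbol \(K=1_{\{k=0\}}\) has width \(1\) and gives \(\psi(\beta,h,g)=\sup_u[\psi(\beta,h+u,0)-u^2/2g]\) for \(g>0\). If \(\beta\geq0\), \(h=0\) and \(g\chi(\beta)>1\), then \(u=0\) is not a maximiser. By symmetry, \(\psi\) is then not differentiable in \(h\).
\end{remark}

\subsection{Comments and related questions}

If \(\chi(\beta)\) behaves like \((\betac-\beta)^{-\gamma}\), the boundary of \(\Omega\) lies at \(|g|\approx(\betac-\beta)^\gamma\). This is the scale at which the crossover to dipolar critical behaviour is predicted to start~\cite{FA,Aharony}. For \(d\geq5\), the bound \(\chi(\beta)\leq C/(\betac-\beta)\) of~\cite{Aizenman} excludes any singularity for \(0\leq\beta<\betac-C|g|\).

At \(\beta=0\), Theorem~\ref{thm:main} gives analyticity in an arbitrary field under the condition \(|g|\omega(K)<1\) of~\cite{BB}. Negative values of \(\beta\) describe dipolar antiferromagnets.

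We say nothing about \(|\beta|\geq\betac\). It would also be interesting to remove the smoothness assumption~\eqref{eq:Mikhlin}, which excludes oscillating kernels of RKKY type.

\section{The truncated model}\label{sec:truncated}

Hypothesis~\ref{hyp} is in force until the end of Section~\ref{sec:flow}. In this section we cut \(K\) at range \(R\) and study the resulting model in an arbitrary real field.

\subsection{Finite range approximation of a symbol}

\begin{lemma}\label{lem:FR}
Let \(\alpha>0\), \(R\geq1\), and let \(S\) be a symbol such that, away from \(0\),
\begin{equation}\label{eq:symbol}
S\geq c\,\theta_R,\qquad|\partial^\gamma S|\leq C_\gamma(R+|k|^{-1})^{|\gamma|}\quad\text{for all }\gamma.
\end{equation}
There are \(b\geq2\) and symbols \(S_r\) of range \(r\), for \(r\geq bR^{1+\alpha}\), such that \(S_r(0)=0\) and, away from \(0\),
\[
S_r\geq0,\qquad c'S\theta_r\leq S-S_r\leq C'S\theta_r,\qquad S_r\leq S_{r'}\ \text{ if }r'\geq br.
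\]
Moreover \(S_r\) obeys derivative bounds as in~\eqref{eq:symbol}. All constants, including \(b\), depend only on \(d\), \(\alpha\) and the constants in~\eqref{eq:symbol}.
\end{lemma}

\begin{proof}
Let \(\varrho\) be smooth, even, supported in \([-\frac12,\frac12]^d\) and equal to \(1\) near \(0\). For a symbol \(f\), multiply its kernel by \(\varrho(x/r)\) and call the resulting symbol \(f^{[r]}\). It is the convolution of \(f\) with a function of integral one, which decays rapidly on the scale \(1/r\) and has vanishing higher moments. If \(f\) obeys the derivative bounds in~\eqref{eq:symbol} and \(r\geq R^{1+\alpha}\), then for all \(n,\gamma\)
\begin{equation}\label{eq:mollify}
|\partial^\gamma(f-f^{[r]})|\leq C_{\gamma,n}(R+|k|^{-1})^{|\gamma|}(1+r^2\lambda)^{-n}.
\end{equation}
To see this, split \(f\) with a smooth cutoff at \(|k|\approx1/r\). The inner part and its convolution satisfy~\eqref{eq:mollify} separately. For the outer part, Taylor's formula gains an arbitrary power of \((R+\min(r,|k|^{-1}))/r\), and \(R/r\leq r^{-\alpha/(1+\alpha)}\).

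Take \(n=2d+3\). Apply the same operation to \((1+r^2\lambda)^{-n}\), now with a positive definite bump in place of \(\varrho\). This is a convolution with a non-negative function. The result \(P_r\) therefore has range \(r/2\), is at least \(c(1+r^2\lambda)^{-n}\), and obeys the upper bounds in~\eqref{eq:mollify}.

Let \(t=r/b\) and \(f=S(1-\theta_t)/(t^2\lambda)\). This symbol obeys the derivative bounds in~\eqref{eq:symbol} uniformly in \(t\). With \(C\) large, put
\[
S_r=t^2\lambda\,(f^{[r]}+CP_r)=S(1-\theta_t)+E_r .
\]
By~\eqref{eq:mollify}, and since \(\theta_t\leq\theta_R\leq S/c\),
\[
0\leq E_r\leq Ct^2\lambda(1+r^2\lambda)^{-2d-3}\leq C_2\min(t^2\lambda,b^{-2})\,S\theta_t ,
\]
where \(C_2\) does not depend on \(b\). Choose \(b^2\geq4C_2\). Then \(S-S_r\) lies between \(\frac34S\theta_t\) and \(S\theta_t\), and \(\theta_t\) is comparable to \(\theta_r\). If \(t'=r'/b\geq bt\), then \(\theta_t-\theta_{t'}\geq\frac14\theta_t\min(t'^2\lambda,1)\). Hence \(S_{r'}-S_r\geq S(\theta_t-\theta_{t'})-E_r\geq0\).
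\end{proof}

Apply the lemma to \(K\), with \(1\) in the role of \(R\). This gives symbols \(K_r\) satisfying~\eqref{eq:Mikhlin} uniformly in \(r\). From now on \(R\) is large and
\[
J=s_0^2K_R,\qquad H=(1-K_R)^{-1}.
\]
By Mikhlin's theorem and transference~\cite{Jodeit}, \(K_R\) is bounded on \(\ell^4(\Z^d)\), hence on \(\ell^4(\bbT)\), uniformly in \(R\) and \(N\). By interpolation we can fix \(p\in(2,2+1/d]\) such that \(K_R\) has norm at most \(1-c_0/2\) on \(\ell^p(\bbT)\). We also fix \(\alpha=(p-2)/8\).

We will use the following elementary bound. If \(O\) has range \(r\) and \(w\) is a real function with \(r\Lip(w)\leq1\), then
\begin{equation}\label{eq:commutator}
\norm{e^wOe^{-w}-O}+\norm{wO-Ow}\leq Cr\Lip(w)\norm{O}.
\end{equation}
Indeed, cut \(\bbT\) into cubes of side about \(r\). Each cube is coupled by \(O\) to boundedly many others, and on each such pair \(w\) is constant up to \(Cr\Lip(w)\).

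\subsection{Response to an external field}

For \(X\subset\bbT\) and \(a\in\R^{\bbT}\), let
\[
\Gamma_X(a)=\log\Av_\sigma\exp\Big(\beta_0\sum_{x\sim y,\ x,y\in X}\sigma_x\sigma_y+\tfrac12\scal{1_X\sigma}{J1_X\sigma}+\scal{a}{1_X\sigma}\Big),
\]
where \(\Av_\sigma\) is the uniform average over \(\{\pm1\}^{\bbT}\). Let \(\mu_{X,a}\) be the corresponding probability measure. Write \(\Gamma^0_X\) for the same function with \(J=0\), and \(\sfm\) for the gradient of \(\Gamma^0_X\).

Let \(\Sigma(x,y)\) be the two-point function of the ferromagnet on \(\bbT\) at inverse temperature \(|\beta_0|\) in zero field. Fix \(\chi_*>\chi(\beta_0)\) with \(s_0^2\chi_*<1\). By sharpness~\cite{ABF} and Simon's inequality~\cite{Simon}, for large \(N\),
\[
\Sigma(x,y)\leq Ce^{-c\dist(x,y)},\qquad\sum_y\Sigma(x,y)\leq\chi_* .
\]
The inequality of~\cite[Corollary~1.3]{DSS} states that, for an Ising ferromagnet on a finite graph, \(\Cov(\sigma_x,\sigma_y)\) in any external field is at most the expectation of \(\sigma_x\sigma_y\) in zero field. Together with the FKG and Griffiths inequalities (flip one sublattice if \(\beta_0<0\)), it gives for all \(X,a\)
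\begin{equation}\label{eq:DSS}
|\partial_x\partial_y\Gamma^0_X(a)|\leq\Sigma(x,y),\qquad|\partial_x\partial_y\partial_{y'}\Gamma^0_X(a)|\leq Ce^{-c\dist(x,y)-c\dist(x,y')}.
\end{equation}
For the second bound, note that \(\sigma_y+\sigma_{y'}\pm\sigma_y\sigma_{y'}\) is increasing. By FKG, the third cumulant is then at most \(2\Sigma(x,y)+2\Sigma(x,y')\) in modulus. It is symmetric in the three points, and one of them is at distance at least half their diameter from both others.

\begin{lemma}\label{lem:Hessian}
For all \(X\) and \(a\), one has \(0\leq\Gamma_X''(a)\leq(\chi_*^{-1}-J)^{-1}\). In particular \(s_0^2\Gamma''_X(a)\leq H\). The first bound holds for any matrix \(J\geq0\) with \(\chi_*\norm{J}<1\), and also on finite subsets of \(\Z^d\).
\end{lemma}

\begin{proof}
If \(\zeta\) is centred Gaussian with covariance \(J\), then \(\Gamma_X(a)=\log\E\exp\Gamma^0_X(a+\zeta)\). By~\eqref{eq:DSS}, Lemma~\ref{lem:Gauss}(ii) applies with \(P=\frac12\chi_*\norm{\cdot}^2\).
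\end{proof}

\begin{lemma}\label{lem:response}
For all \(X\), all \(a,v\in\R^{\bbT}\) and all real \(w\) with \(\Lip(w)\leq c/R\),
\begin{gather}
\norm{e^w\,\Gamma''_X(a)\,e^{-w}}\leq C,\label{eq:decay}\\
\norm{\Gamma_X'(a+v)-\Gamma_X'(a)-\Gamma_X''(a)v}^2\leq C\norm{v}_p^p.\label{eq:almostlinear}
\end{gather}
\end{lemma}

\begin{proof}
We run a Langevin dynamics from time \(-\infty\), with the same noise for all \(a\). Let \(\zeta(t)\) be the stationary Ornstein--Uhlenbeck process with covariance \(e^{-|t-t'|}J\), and consider
\[
\xi^a(t)=a+\zeta(t)+\int_{-\infty}^te^{-(t-t')}J\,\sfm(\xi^a(t'))\,dt'.
\]
By~\eqref{eq:DSS} and~\eqref{eq:commutator}, the map \(J\sfm\) is a uniform strict contraction for each of the norms \(\norm{\cdot}\), \(\norm{\cdot}_p\) and \(\norm{e^w\cdot}\), provided \(c\) is small. So the equation has a unique solution with \(\xi^a-\zeta\) bounded, and this solution is stationary. The law of \(\xi^a(0)-a\) is the Gaussian law of covariance \(J\) tilted by \(\exp\Gamma_X^0(a+\cdot)\). Hence \(\Gamma'_X(a)=\E\,\sfm(\xi^a(0))\).

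The derivative \(y(t)\) of \(\xi^a(t)\) in the direction \(v\) solves the linearised equation. In each of the three norms it is therefore at most \(C\) times the norm of \(v\). Since \(\Gamma''_X(a)v=\E[\sfm'(\xi^a(0))y(0)]\), this proves~\eqref{eq:decay}.

Let \(e=\sfm(\xi^a+y)-\sfm(\xi^a)-\sfm'(\xi^a)y\) and \(\tilde y_x=\sum_{x'}e^{-c\dist(x,x')}|y_{x'}|\). By~\eqref{eq:DSS}, \(|e_x|\leq C\min(\tilde y_x,\tilde y_x^2)\). As \(2\leq p\leq4\), we get \(\norm{e}^2\leq C\norm{y}_p^p\leq C\norm{v}_p^p\). The contraction property gives \(\sup_t\norm{\xi^{a+v}-\xi^a-y}\leq C\sup_t\norm{e}\), and~\eqref{eq:almostlinear} follows.
\end{proof}

\subsection{Decoupling}

\begin{lemma}\label{lem:mixing}
Let \(D\subset\bbT\) have diameter at most \(R^2\), and let \(D'\) be at distance at least \(R^{1+\alpha}/10\) from \(D\). For all \(X,a\) and all configurations,
\[
\mu_{X,a}(\sigma_D\,|\,\sigma_{D'})=e^{O(\tau)}\mu_{X,a}(\sigma_D).
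\]
\end{lemma}

\begin{proof}
By~\eqref{eq:decay}, \(|\Cov(\sigma_x,\sigma_y)|\leq Ce^{-c\dist(x,y)/R}\) in every field. Letting fields tend to infinity, the bound persists when some spins are frozen. Let \(x\in D\), \(y\in D'\), and freeze the other spins of \(D\cup D'\). The law of \((\sigma_x,\sigma_y)\) is then proportional to \(\exp(I\sigma_x\sigma_y+a'\sigma_x+a''\sigma_y)\), where \(I\) does not depend on \(a_x,a_y\). If \(x,y\in X\), we may tune \(a_x,a_y\) so that \(a'=a''=0\), and then the covariance is \(\tanh I\). Otherwise \(I=0\). Thus \(|I|\leq Ce^{-c\dist(x,y)/R}\). Summing over \(x\) and \(y\), the ratio of the conditional laws of \(\sigma_D\) given two values of \(\sigma_{D'}\) is constant up to a factor \(e^{O(\tau)}\). Both are probability measures, so the constant can be taken to be \(1\).
\end{proof}

In particular, \(\mu_{\bbT,h_0}\) converges locally as \(N\to\infty\). In the limit, let \(m\) be the mean of \(s_0\sigma_0\) and \(A_\infty\) the covariance matrix of \(s_0\sigma\). Lemma~\ref{lem:Hessian} gives \(0\leq A_\infty\leq H\). Taking \(w\) linear in~\eqref{eq:decay} shows that the symbol of \(A_\infty\) is holomorphic and bounded in a strip of width \(c/R\). Let \(A\) be obtained by truncating the kernel of \(A_\infty\) at distance \(R^{1+\alpha}/100\). Then
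\begin{equation}\label{eq:A}
-\tau\leq A\leq H+\tau,\qquad|\partial^\gamma A|\leq C_\gamma R^{|\gamma|}.
\end{equation}

\section{Gaussian fields, polymers and weights}\label{sec:fields}

\subsection{The long range part of the interaction}

Define
\[
T=K-K_R,\qquad T'=\frac{T}{1-AT}.
\]
Both symbols vanish at \(0\). Since \(T\leq1-c_0-K_R\), we have \(HT\leq1-c_0\). By~\eqref{eq:A}, \(c_0-\tau\leq1-AT\leq1+\tau\), and
\begin{equation}\label{eq:stability}
(H-A)T'=1-\frac{1-HT}{1-AT}\leq1-c_0+\tau .
\end{equation}
Moreover \(T'\) is comparable to \(\theta_R\) away from \(0\) and satisfies~\eqref{eq:symbol}, uniformly in \(R\). Let \(b\) and \(T'_r\) be given by Lemma~\ref{lem:FR}.

Let \(L\geq\max(b,6\cdot2^d)\) be a power of \(2\). For large \(N\), write \(N=\ell_0L^n\) with \(n\geq1\) and \(bR^{1+\alpha}\leq\ell_0<LbR^{1+\alpha}\). Put \(\ell_j=\ell_0L^j\) and
\[
\mathsf C_0=T'_{\ell_0},\qquad\mathsf C_j=T'_{\ell_j}-T'_{\ell_{j-1}}\quad(0<j<n),\qquad\mathsf C_n=T'-T'_{\ell_{n-1}}.
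\]
These operators are non-negative and sum to \(T'\). For \(j<n\), \(\mathsf C_j\) has range \(\ell_j\). Also
\begin{equation}\label{eq:Cj}
\mathsf C_0\leq C\theta_R,\qquad\mathsf C_{j+1}\leq C\theta_{\ell_j}.
\end{equation}
Let \(\zeta_0,\dots,\zeta_n\) be independent centred Gaussian fields on \(\bbT\) with these covariances. Each of them satisfies \(\sum_x\zeta_j(x)=0\).

\subsection{Polymers}

Partition \(\bbT\) into nested cubes of side \(\ell_j\), the \emph{\(j\)-blocks}. A \emph{\(j\)-polymer} \(X\) is a union of \(j\)-blocks, and \(|X|\) is their number. Two sets \emph{touch} if they are at distance at most \(1\). Connectedness refers to this relation, and polymers that do not touch are \emph{compatible}. Compatible \(j\)-polymers are at distance larger than \(\ell_j\), so the restrictions of \(\zeta_j\) to them are independent.

An \emph{activity} at scale \(j\) assigns to each connected \(j\)-polymer \(X\) an entire function \(F(X,\phi)\) of \(\phi|_X\in\bbC^X\), covariantly under translations by \(\ell_j\Z^d\). We extend it multiplicatively over connected components, with \(F(\varnothing)=1\), and set
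\[
\Xi(F,\phi)=\sum_XF(X,\phi),
\]
the sum being over all \(j\)-polymers. If \(a_B(\phi)\) are covariant entire functions of \(\phi|_B\), then expanding \(e^{a_B}=1+(e^{a_B}-1)\) outside \(X\) gives
\begin{equation}\label{eq:shift}
e^{\sum_Ba_B}\,\Xi(F)=\Xi(F^a),\qquad F^a(U)=\sum_{X\subset U}F(X)\prod_{B\subset X}e^{a_B}\prod_{B\subset U\setminus X}(e^{a_B}-1),
\end{equation}
and \(F^a\) is again an activity.

For a \(j\)-polymer \(X\), let
\[
\calD_j(X,\phi)=\ell_j^2\sum_{B\subset X}\ \sum_{x\sim y,\ x,y\in B}|\phi_x-\phi_y|^2,\qquad\calN_j(X,\phi)=\norm{\phi}_X^2+\calD_j(X,\phi).
\]
Only the edges inside the cubes \(B\) are counted, so both forms are additive over \(j\)-blocks.

\subsection{Weights}

For a \(0\)-polymer \(X\), define the cutoff
\[
\eta_X(x)=\min\big\{1,\ 8\ell_0^{-1}\big(\dist(x,X^c)-\ell_0/4\big)_+\big\},\qquad\eta_{\bbT}=1.
\]
It increases with \(X\) and is additive over compatible polymers.

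Let \(\delta>0\) be a small constant. By~\eqref{eq:A} and Bernstein's inequality for \(K_R\), the symbol \((H-A+\delta)^{1/2}\) has Lipschitz constant \(O(R)\). By Jackson's theorem it is within \(o(1)\) of a symbol \(\Lambda\) of range \(R^{1+\alpha/2}\). For real \(\phi\), put
\[
Q(X,\phi)=\frac{1+\delta}2\Big(\norm{\eta_X\Lambda\phi}^2+\delta\norm{\phi}_X^2\Big).
\]
This form depends only on \(\phi|_X\). By~\eqref{eq:commutator}, \(\norm{\eta_X\Lambda-\Lambda\eta_X}=o(1)\). Hence, for large \(R\),
\begin{equation}\label{eq:Qlower}
\frac{1+\delta}2\scal{\eta_X\phi}{(H-A)\eta_X\phi}\leq Q(X,\phi).
\end{equation}
On the other hand, by~\eqref{eq:stability} and \(\sum_i\mathsf C_i=T'\), if \(\delta\) is small then for all real \(w_0,\dots,w_n\)
\begin{equation}\label{eq:Qupper}
Q\Big(\bbT,\sum_i\mathsf C_i^{1/2}w_i\Big)\leq\frac{1-c_0/2}2\sum_i\norm{w_i}^2 .
\end{equation}

Fix a constant \(C_1\geq\norm{A}+1\). For complex \(\phi\), with suprema over real \(w\), define
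\begin{align*}
Q^\sharp(X,\Re\phi)&=\sup_w\big[Q(X,\Re\phi+\mathsf C_0^{1/2}w)-\tfrac12\norm{w}^2\big],\\
W_0(X,\phi)&=Q^\sharp(X,\Re\phi)+C_1\norm{\Im\phi}_X^2+4\delta\calN_0(X,\phi),\\
W_j^\sharp(X,\phi)&=\sup_w\big[W_j(X,\phi+\mathsf C_{j+1}^{1/2}w)-\tfrac12\norm{w}^2\big],\\
W_{j+1}(U,\phi)&=W_j^\sharp(U,\phi)+\delta\calD_{j+1}(U,\phi).
\end{align*}

\begin{lemma}\label{lem:weights}
If \(\delta\) is small enough, the following holds for \(0\leq j<n\).
\begin{enumerate}[label=(\roman*)]
\item \(W_j(X,\cdot)\) and \(W_j^\sharp(X,\cdot)\) are real quadratic forms of \(\phi|_X\), increasing in \(X\). The form \(W_j\) is additive over compatible \(j\)-polymers.
\item \(\delta\calN_j\leq W_j\leq W_j^\sharp\leq C\calN_j\).
\item \(\E\exp W_j(X,\phi+\zeta_{j+1})\leq C^{|X|}\exp W_j^\sharp(X,\phi)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Unfolding the definition, \(W_j^\sharp(X,\phi)=\sup[\calP(\phi,w)-\frac12\sum_i\norm{w_i}^2]\). Here the supremum is over \(w_0,\dots,w_{j+1}\), we write \(u_i=\sum_{k=i}^{j+1}\mathsf C_k^{1/2}w_k\), and
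\[
\calP=Q(X,\Re\phi+u_0)+C_1\norm{\Im\phi}_X^2+4\delta\calN_0(X,\phi+u_1)+\delta\sum_{i=1}^j\calD_i(X,\phi+u_{i+1}).
\]
We have \(\norm{u_1}^2\leq\norm{T'}\sum_k\norm{w_k}^2\). By~\eqref{eq:Cj},
\[
\calD_i(X,u_{i+1})^{1/2}\leq C\sum_{k>i}L^{i+1-k}\norm{w_k}.
\]
With Young's inequality and~\eqref{eq:Qupper}, this gives \(\calP(0,w)\leq\frac12(1-c_0/4)\sum_i\norm{w_i}^2\) for small \(\delta\). Since \(\calP\) is a non-negative quadratic form, \(\calP(\phi,w)\leq(1+c_0/4)\calP(0,w)+C\calP(\phi,0)\). Finally \(\calP(\phi,0)\leq C\calN_j(X,\phi)\), because \(\calD_i\leq L^{2(i-j)}\calD_j\). This proves the upper bound in (ii). The lower bounds follow by taking \(w=0\).

The bound on \(\calP(0,w)\) also shows that \(W_j(X,\mathsf C_{j+1}^{1/2}w)\leq\frac12(1-c_0/4)\norm{w}^2\). So Lemma~\ref{lem:Gauss}(i) applies. It gives (iii), because \(\E\calN_j(X,\zeta_{j+1})\leq C|X|\) by~\eqref{eq:Cj}. The identity in that lemma and the independence of \(\zeta_j\) on compatible \(j\)-polymers give additivity, by induction on \(j\). The rest of (i) is clear.
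\end{proof}

We fix such a \(\delta\), and measure activities at scale \(j\) with the norm
\[
\norm{F}_j=\sup_{X\text{ connected}}\ \sup_\phi\ M^{|X|}e^{-W_j(X,\phi)}|F(X,\phi)|.
\]

\section{Polymer representation at the first scale}\label{sec:first}

In this section \(\ell=\ell_0\), \(\zeta=\zeta_0\), and blocks and polymers are those of scale \(0\). The section is devoted to the following statement.

\begin{theorem}\label{thm:first}
Let \(z=(\beta,h,s)\in\bbC^3\) with \(|z-z_0|\leq e^{-R}\). There is an activity \(F_0\) such that \(Y_0=\Xi(F_0)\) is invariant under all translations of \(\bbT\),
\begin{equation}\label{eq:representation}
Z_N(\beta,h,s^2)=c_N\,\E\,Y_0(\zeta_1+\dots+\zeta_n)\qquad\text{with }c_N>0,
\end{equation}
and, for all connected \(U\) and all complex \(\phi\),
\begin{equation}\label{eq:F0}
|F_0(U,\phi)|\leq o(1)^{|U|}\exp\big(W_0(U,\phi)-2\delta\calN_0(U,\phi)\big).
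\end{equation}
\end{theorem}

\subsection{Definition of the activity}

Let \(G_X(\phi)=\Gamma_X(h_0+s_0\phi)\). We will remove its Taylor polynomial of degree two, in a form which depends locally on \(X\). For the constant term we use Kikuchi's approximation~\cite{Kikuchi}:
\[
\varpi(X)=\sum_{X'\subset X}(-1)^{|X\setminus X'|}G_{X'}(0),\qquad\Psi_X={\sum_{X'\subset X}}^{\!*}\ \varpi(X'),
\]
where the starred sum is over the polymers whose blocks touch pairwise. Define
\begin{multline*}
\calH_X(\sigma,\phi)=\beta\sum_{x\sim y,\ x,y\in X}\sigma_x\sigma_y+h\scal{1_X}{\sigma}+\frac{s^2}2\scal{1_X\sigma}{K_R1_X\sigma}+s\scal{\eta_X\phi}{\sigma}\\
-\Psi_X-m\scal{\eta_X}{\phi}-\frac12\scal{\eta_X\phi}{A\eta_X\phi},
\end{multline*}
and \(\calZ_X(\phi)=\Av_\sigma e^{\calH_X(\sigma,\phi)}\). A superscript \(0\) indicates that \(z=z_0\). The function \(\calZ_X\) is entire, depends only on \(\phi|_X\), and is multiplicative over compatible polymers. The same is then true of
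\[
F(U,\phi)=\sum_{X\subset U}(-1)^{|U\setminus X|}\calZ_X(\phi)\qquad\text{and of}\qquad F_0(U,\phi)=\E F(U,\phi+\zeta).
\]
By M\"obius inversion, \(Y_0(\phi)=\E\calZ_{\bbT}(\phi+\zeta)\), which is translation invariant.

Write \(\exp(\frac{s^2}2\scal{\sigma}{T\sigma})\) as the average of \(e^{s\scal{\phi}{\sigma}}\) over a Gaussian field \(\phi\) of covariance \(T\). This field has zero sum. Tilting its law by \(\exp(\frac12\scal{\phi}{A\phi})\) changes its covariance to \(T'\). This proves~\eqref{eq:representation}.

\subsection{The model is nearly Gaussian}

For a block \(B\), let \(B^+\) and \(B^*\) be the cubes of \(3^d\) and \(5^d\) blocks centred at \(B\). Let \(O_B\) be the set of sites within distance \(3\ell/4\) of \(B\). By Lemma~\ref{lem:mixing}, if \(y>0\) depends only on the spins within distance \(\ell/2\) of \(B\), then
\begin{equation}\label{eq:local}
\mu_{X,a}(y\,|\,\sigma_{O_B^c})=e^{O(\tau)}\mu_{X,a}(y).
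\end{equation}
The left side depends on \(X\) and \(a\) only through their restrictions to \(B^+\).

\begin{lemma}\label{lem:nearGauss}
For every polymer \(X\) and real \(\phi\),
\begin{align}
|\log\calZ^0_X(\phi)|&\leq\tau(|X|+\norm{\phi}_X^2)+C\norm{\phi}_X\norm{\phi}_{p,X}^{p/2},\label{eq:ng1}\\
\norm{\nabla\log\calZ^0_X(\phi)}^2&\leq\tau(|X|+\norm{\phi}_X^2)+C\norm{\phi}_{p,X}^{p}.\label{eq:ng2}
\end{align}
\end{lemma}

\begin{proof}
For \(B\not\subset X\), we have \(G_{X\cup B}(0)-G_X(0)=\log\mu_{X,h_0}(y)\), where \(y>0\) depends on the spins within distance \(R\) of \(B\). By~\eqref{eq:local}, replacing \(X\) by \(X\cap B^+\) changes this increment by \(O(\tau)\). After this replacement it equals the sum of \(\varpi(X')\) over \(B\subset X'\subset(X\cap B^+)\cup B\).

Suppose such an \(X'\) contains two blocks that do not touch. Then \(\varpi(X')\) is a sum of boundedly many terms of the form \(\pm\log\frac{\mu(yy')}{\mu(y)\mu(y')}\), with \(y,y'\) attached to these two blocks. Each is \(O(\tau)\) by~\eqref{eq:local}. The remaining \(X'\) contribute \(\Psi_{X\cup B}-\Psi_X\). Adding blocks one at a time, we get \(|G_X(0)-\Psi_X|\leq\tau|X|\).

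The support of \(\eta_X\) is at distance at least \(\ell/4\) from \(X^c\). So Lemma~\ref{lem:mixing}, the Markov property and~\eqref{eq:decay} give
\[
\norm{\eta_X(G'_X(0)-m)}_\infty+\norm{\eta_X(G_X''(0)-A)\eta_X}\leq\tau .
\]
Since \(\log\calZ_X^0(\phi)=G_X(\eta_X\phi)-\Psi_X-m\scal{\eta_X}{\phi}-\frac12\scal{\eta_X\phi}{A\eta_X\phi}\), the bound~\eqref{eq:ng2} follows from~\eqref{eq:almostlinear}. Integrating it along the segment from \(0\) to \(\phi\) gives~\eqref{eq:ng1}.
\end{proof}

By~\eqref{eq:Cj}, \(\zeta(x)\) has variance at most \(CR^{-d}\). Since \(d(p-2)/4=2\alpha d\) and \(\ell/R\leq LbR^\alpha\),
\begin{equation}\label{eq:zetasmall}
\E\big[\norm{\zeta}_X\norm{\zeta}_{p,X}^{p/2}\big]+\E\norm{\zeta}_{p,X}^p\leq C|X|(\ell/R)^dR^{-2\alpha d}=o(1)|X| .
\end{equation}

\subsection{Large fields}

\begin{lemma}\label{lem:large}
Let \(q=1+\delta\). For large \(R\), every polymer \(X\) and real \(\phi\),
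\[
\E\big[\calZ^0_X(\phi+\zeta)^q\big]\leq\exp\big(|X|+Q^\sharp(X,\phi)+\tfrac\delta2\norm{\phi}_X^2\big).
\]
\end{lemma}

\begin{proof}
Let \(\Theta=q\log\calZ_X^0\) and \(\Phi(\phi)=\log\E e^{\Theta(\phi+\zeta)}\). By Lemma~\ref{lem:Hessian} and~\eqref{eq:Qlower}, \(Q(X,\cdot)-\Theta\) is convex. By Lemma~\ref{lem:Gauss}(ii), \(\Phi-Q^\sharp(X,\cdot)\) is therefore concave. By Lemma~\ref{lem:nearGauss} and~\eqref{eq:zetasmall}, \(\E|\Theta(\zeta)|\) and \(\E\norm{\nabla\Theta(\zeta)}^2\) are \(o(1)|X|\).

Write \(\zeta=\mathsf C_0^{1/2}w\) with \(w\) standard Gaussian. By~\eqref{eq:Qupper}, the law of \(w\) tilted by \(e^{\Theta(\zeta)}\) is uniformly log-concave, so it satisfies a log-Sobolev inequality~\cite{BE}. The relative entropy of the untilted law with respect to it is \(\Phi(0)-\E\Theta(\zeta)\). Hence
\[
\Phi(0)\leq\E\Theta(\zeta)+C\,\E\norm{\nabla\Theta(\zeta)}^2\leq o(1)|X| .
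\]
Next, \(\Theta''\geq-C\), so Jensen's inequality gives
\[
\Phi(\phi)\geq\E\Theta(\zeta)+\scal{\E\nabla\Theta(\zeta)}{\phi}-C\norm{\phi}_X^2\geq-o(1)|X|-C\norm{\phi}_X^2 .
\]
For \(t\in(0,1)\), concavity along the segment from \(-t\phi\) to \(\phi\) yields
\[
t\,(\Phi-Q^\sharp)(\phi)\leq(1+t)\Phi(0)-(\Phi-Q^\sharp)(-t\phi)\leq o(1)|X|+Ct^2\norm{\phi}_X^2 .
\]
Take \(t\) to be a small constant.
\end{proof}

For real \(\phi,\phi'\), we have
\[
|\calZ_X(\phi+i\phi')|\leq\calZ_X^0(\phi)\exp\big(C_1\norm{\phi'}_X^2+\tau(|X|+\norm{\phi}_X^2)\big).
\]
Every fixed moment of \(\exp(\tau\norm{\zeta}_U^2)\) is at most \(2^{|U|}\) for large \(R\). So H\"older's inequality and Lemma~\ref{lem:large} give
\begin{equation}\label{eq:sharp}
|F_0(U,\phi+i\phi')|\leq C^{|U|}\exp\big(Q^\sharp(U,\phi)+\delta\norm{\phi}_U^2+C_1\norm{\phi'}_U^2\big).
\end{equation}

\subsection{Each block gives a small factor}

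\begin{lemma}\label{lem:small}
For real \(\phi\), \(|F_0(U,\phi)|\leq o(1)^{|U|}\exp(C\calN_0(U,\phi))\).
\end{lemma}

\begin{proof}
Choose a set \(\calS\) of at least \(11^{-d}|U|\) blocks of \(U\) such that the cubes \(B^*\), \(B\in\calS\), are pairwise compatible. Fix a polymer \(X\subset U\setminus\calS\) and put \(\Delta_B=\calH_{X\cup B}-\calH_X\). This function depends only on the spins within distance \(\ell/2\) of \(B\), and on the restrictions of \(X\) and \(\phi\) to \(B^+\). Hence
\[
I_X:=\sum_{\calS'\subset\calS}(-1)^{|\calS\setminus\calS'|}\calZ_{X\cup\calS'}=\calZ_X^0\ \mu\Big(e^{\calH_X-\calH^0_X}\prod_{B\in\calS}(e^{\Delta_B}-1)\Big),
\]
where \(\mu=\mu_{X,h_0+s_0\eta_X\phi}\). Let \(x_B=\log\mu(e^{\Delta_B^0})=\log(\calZ^0_{X\cup B}/\calZ_X^0)\). By~\eqref{eq:local}, replacing \(X\) by \(X\cap B^*\) changes \(x_B\) by \(O(\tau)\). So~\eqref{eq:ng1} gives
\[
|x_B|\leq r_B(\phi):=\tau\big(1+\norm{\phi}^2_{B^*\cap U}\big)+C\norm{\phi}_{B^*\cap U}\norm{\phi}_{p,B^*\cap U}^{p/2}.
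\]

Condition on the spins outside \(\bigcup_{B\in\calS}O_B\). The regions \(O_B\) become independent, and the conditional mean of \(e^{\Delta^0_B}\) is \(e^{x_B+O(\tau)}\) by~\eqref{eq:local}. Let \(P_B\) be the sum of the terms of \(\calH_X-\calH_X^0\) that involve a spin of \(O_B\). Both \(P_B\) and \(\Delta_B-\Delta^0_B\) are bounded by \(\tau(1+\norm{\phi}^2_{B^*\cap U})\). The conditional mean of \(e^{P_B}(e^{\Delta_B}-1)\) is therefore at most
\[
C\min(1,r_B)\,(1+e^{x_B})\exp\big(\tau\norm{\phi}^2_{B^*\cap U}\big)
\]
in modulus. The same conditioning shows that
\[
\calZ^0_{X\cup\calS'}=\calZ_X^0\exp\sum_{B\in\calS'}(x_B+O(\tau)).
\]
Thus \(\calZ_X^0\prod_{B\in\calS}(1+e^{x_B})\leq e^{\tau|\calS|}\sum_{\calS'}\calZ^0_{X\cup\calS'}\). Summing the resulting bound on \(I_X\) over \(X\), we obtain
\[
|F(U,\phi)|\leq C^{|U|}e^{\tau\norm{\phi}_U^2}\prod_{B\in\calS}\min(1,r_B(\phi))\sum_{X\subset U}\calZ^0_X(\phi).
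\]

Now replace \(\phi\) by \(\phi+\zeta\) and use H\"older's inequality with exponents \(2q',2q',q\), where \(q'\) is conjugate to \(q\). The last factor is handled by Lemma~\ref{lem:large}. The variables \(r_B(\phi+\zeta)\), \(B\in\calS\), are independent, and \(\min(1,r)^{2q'}\leq r\). The Sobolev inequality on a block reads
\[
\norm{\phi}_{p,B}\leq C\ell^{d/p-d/2}\calN_0(B,\phi)^{1/2}.
\]
Together with~\eqref{eq:zetasmall}, it gives \(\E\,r_B(\phi+\zeta)\leq o(1)(1+\calN_0(B^*\cap U,\phi))^2\). Since \(|\calS|\geq11^{-d}|U|\), the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:first}}

Only~\eqref{eq:F0} remains. Fix real \(\phi,\phi'\) and consider
\[
f(t)=F_0(U,\phi+t\phi')\exp\big(-Ct^2\calN_0(U,\phi')\big)
\]
with \(C\) large. By~\eqref{eq:sharp}, \(|f|\leq C^{|U|}\exp(C'\calN_0(U,\phi+i\phi'))\) on the strip \(0\leq\Im t\leq2\). On the real axis, Lemma~\ref{lem:small} gives the same bound with \(o(1)^{|U|}\) in place of \(C^{|U|}\). By the three lines theorem at \(t=i\),
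\[
|F_0(U,\phi+i\phi')|\leq o(1)^{|U|}\exp\big(C''\calN_0(U,\phi+i\phi')\big).
\]
The geometric mean of this bound and~\eqref{eq:sharp}, with weights \(\delta/C''\) and \(1-\delta/C''\), is~\eqref{eq:F0}. \qed

\section{Passing to the next scale}\label{sec:step}

\begin{theorem}\label{thm:step}
One can choose \(L\), \(M\) and \(\varepsilon>0\), independently of \(R\) and \(N\), so that the following holds. Let \(0\leq j<n\), \(\norm{F}_j\leq\varepsilon\) and \(Y(\phi)=\E\,\Xi(F,\phi+\zeta_{j+1})\).
\begin{enumerate}[label=(\roman*)]
\item \(\Xi(F,0)\) and \(Y(0)\) are non-zero. The logarithms of their moduli are at most \((N/\ell_j)^d\) in absolute value.
\item Let \(j+1<n\). Suppose that the Taylor expansion of \(\log Y\) at \(0\) has linear term \(a_1\sum_x\phi_x\), and that its quadratic term equals \(a_2N^du^2\) at the constant field \(u\). If
\[
|a_1|\leq\varepsilon^2\ell_j^{-d/2}\qquad\text{and}\qquad|a_2|\leq\varepsilon^2,
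\]
then \(Y\) is a non-zero multiple of \(\Xi(F')\), for an activity \(F'\) at scale \(j+1\) with \(\norm{F'}_{j+1}\leq\varepsilon\).
\end{enumerate}
\end{theorem}

The regrouping below, including the transfer of local terms from small polymers to blocks, follows~\cite{Brydges}. We write \(\zeta=\zeta_{j+1}\). The letters \(B,X\) denote blocks and polymers at scale \(j\), and \(B',U\) those at scale \(j+1\). The smallest \((j+1)\)-polymer containing \(X\) is \(\overline X\). A connected polymer is \emph{small} if \(|X|\leq2^d\), and \emph{large} otherwise. For large \(X\),
\begin{equation}\label{eq:geometry}
|X|\geq(1+2^{-d})|\overline X| .
\end{equation}
Indeed, a connected set of at most \(L\) blocks meets at most \(2^d\) blocks \(B'\), which settles the case \(|X|\leq L\). Otherwise, cover \(X\) by a walk of at most \(2|X|\) blocks and cut it into pieces of length at most \(L\). This gives \(|\overline X|\leq3\cdot2^d|X|/L\leq|X|/2\).

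\subsection{Removing the constant term}

Let \(F^\sharp(X,\phi)=\E F(X,\phi+\zeta)\) and
\[
\mathfrak e=\sum_{X\supset B,\ X\text{ small}}\frac{F^\sharp(X,0)}{|X|}.
\]
This number does not depend on \(B\), and \(|\mathfrak e|\leq C\varepsilon/M\) by Lemma~\ref{lem:weights}. Apply~\eqref{eq:shift} with \(a_B=-\mathfrak e\). The new activity is bounded by \(C\varepsilon(3/M)^{|X|}e^{W_j}\). On small polymers it equals \(F(X)-\mathfrak e1_{\{|X|=1\}}\), up to an error \(C\varepsilon^2e^{W_j}\). So, at the price of a factor \(\exp(\mathfrak e(N/\ell_j)^d)\) in \(Y\), we may assume that
\begin{equation}\label{eq:WLOG}
|F(X,\phi)|\leq\varepsilon(C/M)^{|X|}e^{W_j(X,\phi)},\qquad|\mathfrak e|\leq C\varepsilon^2 .
\end{equation}

\subsection{Regrouping}

Let \(X\) be small, and let \(F_k^\sharp(X,\cdot)\) be the homogeneous term of degree \(k\) in the Taylor series of \(F^\sharp(X,\cdot)\). Write \(\nu_X=\calN_j(X,\phi)^{1/2}\). By Lemma~\ref{lem:weights}, \(|F^\sharp(X,\phi)|\leq C\varepsilon M^{-|X|}e^{C\nu_X^2}\). Cauchy's inequality then gives, for \(k\leq2\),
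\begin{equation}\label{eq:Taylor}
|F_k^\sharp(X,\phi)|\leq C\varepsilon M^{-|X|}\nu_X^k,\qquad\Big|F^\sharp(X,\phi)-\sum_{k\leq2}F_k^\sharp(X,\phi)\Big|\leq C\varepsilon M^{-|X|}\nu_X^3e^{C\nu_X^2}.
\end{equation}

Let \(\bar\phi_B\) be the average of \(\phi\) over \(B\). For \(X\) small and \(B\subset X\), set
\[
\pi(X,B,\phi)=\frac{F^\sharp(X,0)}{|X|}+F_1^\sharp(X,1_B\phi)+\frac{F_2^\sharp(X,1)}{|X|}\big(\bar\phi_B^2-\E\bar\zeta_B^2\big).
\]
For every connected \(X\), set \(\pi(X,*,\phi)=F(X,\phi)-\sum_{B}\pi(X,B,\phi)\), the sum being empty if \(X\) is large. We call \((X,B)\) and \((X,*)\) \emph{labelled polymers}. By~\eqref{eq:Taylor}, \(\E\bar\zeta_B^2\leq C\ell_j^{-d}\) and \(W_j\geq\delta\calN_j\), each \(\pi\) obeys the first bound in~\eqref{eq:WLOG}.

The \emph{hull} of \((X,*)\) is \(\overline X\). The hull of \((X,B)\) is \(U_B\), the smallest \((j+1)\)-polymer containing all small polymers that contain \(B\). It has at most \(2^d\) blocks and does not depend on \(X\). For connected \(U\), define
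\[
F'(U,\phi)=\sum\E\prod_i\pi(X_i,\cdot,\phi+\zeta),
\]
where the sum is over families of labelled polymers such that the \(X_i\) are pairwise compatible and the union of their hulls is \(U\). Each polymer lies in its hull. So families attached to compatible sets \(U\) are automatically compatible with each other, and they involve independent parts of \(\zeta\). Therefore \(Y=\Xi(F')\).

\subsection{The four contributions}

We split \(F'(U)\) according to the type of the family.

\medskip\noindent\emph{(a) At least two polymers.} By~\eqref{eq:geometry}, a labelled polymer with hull \(U_i\) satisfies
\[
|\pi|\leq C_M\varepsilon\,C^{|X_i|}M^{-(1+2^{-d})|U_i|}e^{W_j(X_i,\cdot)}.
\]
There are at most \(C^{L^d|U|}\) families in \(U\). By Lemma~\ref{lem:weights}, if \(M\) is large and then \(\varepsilon\) small, their total is at most
\[
C_M\varepsilon^2\big(C^{L^d}M^{-1-2^{-d}}\big)^{|U|}e^{W_j^\sharp(U,\phi)}\leq C_M\varepsilon^2M^{-|U|}e^{W_j^\sharp(U,\phi)}.
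\]

\medskip\noindent\emph{(b) One large polymer.} In the same way, these terms add up to at most \(\frac14\varepsilon M^{-|U|}e^{W_j^\sharp(U,\phi)}\) if \(M\) is large.

\medskip\noindent\emph{(c) One small polymer with label \(*\).} Here
\[
\E\pi(X,*,\phi+\zeta)=F^\sharp(X,\phi)-\sum_{k\leq2}F_k^\sharp(X,\phi)+\frac1{|X|}\sum_{B\subset X}\big[F_2^\sharp(X,\phi)-F_2^\sharp(X,\bar\phi_B)\big].
\]
By~\eqref{eq:Taylor} and polarisation, this is at most \(C\varepsilon M^{-|X|}(\nu_X^3e^{C\nu_X^2}+\nu_X\nu_X')\), where \(\nu_X'=\max_{B\subset X}\calN_j(X,\phi-\bar\phi_B)^{1/2}\leq C\nu_X\).

Let \(\mathsf n=\calN_{j+1}(U,\phi)\). All sums below are over small \(X\) with \(\overline X=U\). Clearly \(\sum\nu_X^2\leq C\mathsf n\). On each lattice line of a block \(B'\),
\[
\max|\phi|^2\leq2\ell_{j+1}^{-1}\sum|\phi|^2+2\ell_{j+1}\sum|\nabla\phi|^2 .
\]
So any layer of \(j\)-blocks in \(B'\) has \(\calN_j\) at most \(3L^{-1}\calN_{j+1}(B',\phi)\). In particular \(\nu_X^2\leq C\mathsf n/L\) for each \(X\).

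The polymers \(X\) that meet the outer layer of some \(B'\) are contained in boundedly many layers, so they contribute at most \(C\mathsf n/L\) to \(\sum\nu_X^2\). Any other \(X\) has its bounding box inside a single \(B'\). By the Poincar\'e inequality in that box, these polymers contribute at most \(C\mathsf n/L^2\) to \(\sum\nu_X'^2\). Since \(|X|\geq|U|\), the total of type (c) is, for large \(L\), at most
\[
C\varepsilon M^{-|U|}\big(L^{-1/2}\mathsf n^{3/2}e^{C\mathsf n/L}+L^{-1}\mathsf n\big)\leq CL^{-1/2}\varepsilon M^{-|U|}e^{\delta\mathsf n}.
\]

\medskip\noindent\emph{(d) One small polymer labelled by a block.} These terms add up to
\[
\sum_{B:\ U_B=U}\big(\mathfrak e+\mathcal L(1_B\phi)+\mathfrak q\,\bar\phi_B^2\big),
\]
where
\[
\mathcal L=\sum_{X\text{ small}}F_1^\sharp(X,\cdot),\qquad\mathfrak q=\sum_{X\supset B,\ X\text{ small}}\frac{F_2^\sharp(X,1)}{|X|}.
\]

\subsection{Proof of Theorem~\ref{thm:step}}

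Terms (c) and (d) occur only for \(|U|\leq2^d\), and they are trivially bounded by \(C_M\varepsilon e^{W_j^\sharp(U,\phi)}\). So, on the set
\[
\mathcal O=\{\phi:\ \calN_j(B',\phi)\leq1\text{ for all }B'\},
\]
we have \(|F'(U,\phi)|\leq C_M\varepsilon(C/M)^{|U|}\). Theorem~\ref{thm:KP}, applied to \(F'\) and to the original \(F\), proves (i).

The sum of (c) and (d) over all \(U\) is \(\sum_{X\text{ small}}F^\sharp(X,\phi)\). Hence Theorem~\ref{thm:KP} also gives, on \(\mathcal O\),
\[
\log\Xi(F',\phi)=\sum_{X\text{ small}}F^\sharp(X,\phi)+\sum_Ur(U,\phi).
\]
Here \(r(U,\cdot)\) is a holomorphic function of \(\phi|_U\), which collects (a), (b) and the non-linear terms of the cluster expansion. A large polymer has at least \(2^d+1\) blocks, so
\[
\sum_{U\supset B'}\sup_{\mathcal O}|r(U,\cdot)|\leq\varsigma:=CL^d\varepsilon M^{-2^d-1}+C_M\varepsilon^2 .
\]

We now use the hypothesis of (ii). Apply Cauchy's inequality along the line spanned by \(1_B\phi\), and along the constant fields \(u\) with \(|u|\leq\ell_{j+1}^{-d/2}\). This yields
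\[
|\mathcal L(1_B\phi)|\leq(\varepsilon^2+\varsigma)\calN_j(B,\phi)^{1/2},\qquad|\mathfrak q|\leq(\varepsilon^2+\varsigma)\ell_j^d .
\]
With~\eqref{eq:WLOG}, the total of type (d) is thus at most \(CL^d(\varepsilon^2+\varsigma)e^{W_j^\sharp(U,\phi)}\). Both \(W_j^\sharp\) and \(\delta\calN_{j+1}\) are at most \(W_{j+1}\). Adding the four contributions,
\[
\norm{F'}_{j+1}\leq\varepsilon\big(\tfrac14+CL^{-1/2}+CL^{2d}M^{-1}+C_M\varepsilon\big).
\]
Choose \(L\), then \(M\), then \(\varepsilon\). \qed

\section{Proofs of the main results}

\subsection{Absence of zeros}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:zerofree}]
Let \(L,M,\varepsilon\) be as in Theorem~\ref{thm:step}. We will choose a large number \(\rho\), and then \(R\). Fix \(z\) with \(|z-z_0|\leq e^{-R}\), and define the translation invariant entire functions
\[
Y_{j+1}(\phi)=\E Y_j(\phi+\zeta_{j+1}).
\]
By~\eqref{eq:representation}, it suffices to show that \(Y_n(0)\neq0\).

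For \(t,v\in\bbC\), with \(t\) seen as a constant field, put
\[
Y_j^{t,v}(\phi)=Y_j(t+\phi)\exp\Big(-v\sum_x\phi_x\Big).
\]
The fields \(\zeta_j\) have zero sum, so the functions \(Y_j^{t,v}\) satisfy the same recursion.

Suppose that \(|t|\leq2\rho\ell_0^{-d/2}\) and \(|v|\leq C\rho^{-1}\ell_0^{-d/2}\). Then \(\calN_0(X,t)\leq4\rho^2|X|\), so~\eqref{eq:F0} gives
\[
|F_0(X,t+\phi)|\leq o(1)^{|X|}\exp\big(W_0(X,\phi)-\delta\calN_0(X,\phi)\big).
\]
For \(a_B=-v\sum_{x\in B}\phi_x\), we have \(|e^{a_B}-1|\leq C\rho^{-1}\exp(\delta\norm{\phi}_B^2)\). By~\eqref{eq:shift}, \(Y_0^{t,v}\) is the partition function of an activity bounded by \((o(1)+C/\rho)^{|U|}e^{W_0(U,\phi)}\). For \(\rho\) and then \(R\) large, it follows that
\begin{equation}\label{eq:start}
Y_0^{t,v}=\Xi(F)\quad\text{with}\quad\norm{F}_0\leq\varepsilon .
\end{equation}

Let \(\bbD_k=\{t\in\bbC:\ |t|<(1+2^{-k})\rho\ell_0^{-d/2}\}\). We prove by induction on \(k\leq n\) that \(t\mapsto Y_k(t)\) does not vanish on \(\bbD_k\), and that \(f_k(t)=N^{-d}\log Y_k(t)\) satisfies
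\begin{equation}\label{eq:induction}
|\Re(f_k-f_{k-1})|\leq2\ell_{k-1}^{-d}\quad\text{on }\bbD_k .
\end{equation}
Here \(f_{-1}=0\) and \(\ell_{-1}=\ell_0\). The case \(k=0\) follows from~\eqref{eq:start} with \(v=0\) and Theorem~\ref{thm:step}(i).

Assume the claim up to \(k<n\), and let \(t\in\bbD_{k+1}\). For \(i\leq k\), the disc of radius \(2^{-i-1}\rho\ell_0^{-d/2}\) around \(t\) lies in \(\bbD_i\). So~\eqref{eq:induction} and the Cauchy estimates for the real part give
\[
|(f_i-f_{i-1})'(t)|\leq C\rho^{-1}\ell_{i-1}^{-d/2},\qquad|(f_i-f_{i-1})''(t)|\leq C\rho^{-2}4^iL^{-d(i-1)_+}.
\]
Choose \(v=f_k'(t)\). Summing these bounds, \(|v|\leq C\rho^{-1}\ell_0^{-d/2}\), so~\eqref{eq:start} holds. Moreover, for \(j<k\),
\[
|f_{j+1}'(t)-v|\leq C\rho^{-1}\ell_{j+1}^{-d/2},\qquad|f''_{j+1}(t)|\leq C\rho^{-2}.
\]
By translation invariance, \(\log Y_{j+1}^{t,v}\) has the form required in Theorem~\ref{thm:step}(ii), with \(a_1=f'_{j+1}(t)-v\) and \(a_2=f''_{j+1}(t)/2\). Its hypothesis holds if \(\rho\) is large in terms of \(\varepsilon\).

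Applying Theorem~\ref{thm:step}(ii) for \(j=0,\dots,k-1\), we find that \(Y_k^{t,v}\) is a non-zero multiple of some \(\Xi(F)\) with \(\norm{F}_k\leq\varepsilon\). Therefore
\[
\frac{Y_{k+1}(t)}{Y_k(t)}=\frac{\E\,\Xi(F,\zeta_{k+1})}{\Xi(F,0)},
\]
and Theorem~\ref{thm:step}(i) gives the claim for \(k+1\). The case \(k=n\), \(t=0\) is the theorem.
\end{proof}

\subsection{Analyticity of the pressure}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:free}]
Fix \((\beta_0,h_0,g_0)\in\Omega\). Adding a constant to \(K\) changes \(\psi\) by a linear function of \(g\), and we may multiply \(K\) by a non-zero real number if we divide \(g\) by it. So we may assume that \(g_0\geq0\), \(g_0\chi(\beta_0)<1\) and \(c_0\leq K\leq1-c_0\) everywhere. Let \(\kappa=K(0)\in(0,1)\). Let \(K^\circ\) be \(K\) with its value at \(0\) replaced by \(0\), and mark with a circle the quantities defined with \(K^\circ\). This symbol satisfies~\ref{hyp} with \(s_0=\sqrt{g_0}\), for any value of the field.

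\emph{Existence for \(K^\circ\).} Let the parameters be real, with \(g\geq0\) and \(g\chi(\beta)<1\). Interpolate linearly between the interactions \(K_r\) and \(K^\circ\). The derivative of the logarithm of the partition function is
\[
\frac g2\tr\big[(K^\circ-K_r)\Cov\big]+\frac g2\scal{\E\sigma}{(K^\circ-K_r)\E\sigma}.
\]
The second term vanishes, since \(\E\sigma\) is a constant field. By Lemmas~\ref{lem:FR} and~\ref{lem:Hessian}, the first lies between \(0\) and \(C\tr\theta_r\leq CN^dr^{-d}\) for \(N\geq r\). The finite range model with interaction \(K_r\) has a limiting pressure \(\psi_r\), which does not depend on the boundary conditions. Hence \(\psi^\circ\) exists and equals \(\lim_{r\to\infty}\psi_r\).

The same interpolation works in a finite set \(V\subset\Z^d\) at \(h=0\). There \(\E\sigma=0\) by symmetry, and the trace is at most \(C|V|r^{-d}\). So \(|V|^{-1}\log Z_V\to\psi^\circ(\beta,0,g)\) along van Hove sequences.

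\emph{Analyticity for \(K^\circ\).} By Theorem~\ref{thm:zerofree}, the functions \(N^{-d}\log Z^\circ_N(\beta,h,s^2)\) are holomorphic in a fixed polydisc around any point \((\beta_0,h_1,\sqrt{g_0})\) with \(h_1\) real. Their real parts are uniformly bounded above, and they converge at real points. By Vitali's theorem, they converge with their derivatives throughout the polydisc. They are even in \(s\), so the limit \(\psi^\circ\) is analytic in \((\beta,h,g)\) near \((\beta_0,h_1,g_0)\), also when \(g_0=0\).

\emph{The zero mode.} Consider the equation
\begin{equation}\label{eq:meanfield}
u=\partial_h\psi^\circ(\beta,h+g\kappa u,g).
\end{equation}
Since \(|\partial_h\psi^\circ|\leq1\), it has a solution in \([-1,1]\) at \((\beta_0,h_0,g_0)\). For \(g\geq0\), Lemma~\ref{lem:Hessian} and \(K^\circ(0)=0\) show that the variance of \(\sum_x\sigma_x\) is at most \(\chi_*N^d\) in every uniform field. Here \(\chi_*\) is any number with \(\chi(\beta)<\chi_*\) and \(g\chi_*<1\). So \(g_0\kappa\,\partial_h^2\psi^\circ<1\), and the implicit function theorem gives an analytic solution \(u(\beta,h,g)\) of~\eqref{eq:meanfield} near \((\beta_0,h_0,g_0)\).

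Let \(\bar\sigma=N^{-d}\sum_x\sigma_x\), and let \(\E^\circ\) be the expectation in the model with interaction \(K^\circ\) and field \(h+g\kappa u\). Then
\[
Z_N(\beta,h,g)=Z_N^\circ(\beta,h+g\kappa u,g)\;e^{-g\kappa N^du^2/2}\;\E^\circ\exp\big(\tfrac12g\kappa N^d(\bar\sigma-u)^2\big).
\]
The last factor is \(e^{o(N^d)}\). Indeed, \(\E^\circ(\bar\sigma-u)^2\to0\) by~\eqref{eq:meanfield} and the convergence of derivatives, so Jensen's inequality gives the lower bound. The upper bound is trivial for \(g\leq0\). For \(g>0\), the variance bound in all fields makes \(N^{d/2}(\bar\sigma-\E^\circ\bar\sigma)\) sub-Gaussian with constant \(\chi_*\), and \(g\kappa\chi_*<1\). Therefore
\[
\psi(\beta,h,g)=\psi^\circ(\beta,h+g\kappa u,g)-\tfrac12g\kappa u^2,
\]
which is analytic. If \(h_0=0\), we may take \(u=0\) at the base point by symmetry. Then \(\psi(\beta_0,0,g_0)=\psi^\circ(\beta_0,0,g_0)\), which completes the proof of the corollary.
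\end{proof}

\appendix

\section{Two standard tools}

\subsection*{Cluster expansion}
The following is a special case of the theorem of Koteck\'y and Preiss~\cite{KP}. The factor \(\vartheta^2\) is obtained by applying that theorem to \(w/\vartheta\).

\begin{theorem}\label{thm:KP}
There is \(M_0=M_0(d)\) with the following property. Suppose that \(|w(X)|\leq\vartheta M_0^{-|X|}\) for all connected polymers \(X\), with \(\vartheta\leq1\). Then \(\Xi(w)\neq0\), and
\[
\log\Xi(w)=\sum_{X\text{ connected}}w(X)+\sum_Ur(U),
\]
where \(r(U)\) is a convergent power series in the \(w(X)\), \(X\subset U\). For each block \(B\), \(\sum_{U\supset B}\sup|r(U)|\leq\vartheta^2\), the supremum being over all such \(w\). Moreover \(|\log\Xi(w)|\) is at most \(\vartheta\) times the number of blocks.
\end{theorem}

\subsection*{Gaussian integration}

\begin{lemma}\label{lem:Gauss}
Let \(\zeta=\mathsf C^{1/2}w\), with \(w\) a standard Gaussian vector. Let \(P\geq0\) be a quadratic form with \(P(\mathsf C^{1/2}w)\leq\frac12(1-c)\norm{w}^2\), and put
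\[
P^\sharp(\phi)=\sup_w\big[P(\phi+\mathsf C^{1/2}w)-\tfrac12\norm{w}^2\big].
\]
\begin{enumerate}[label=(\roman*)]
\item \(\E e^{P(\phi+\zeta)}=e^{P^\sharp(\phi)}\,\E e^{P(\zeta)}\), and \(\E e^{P(\zeta)}\leq\exp(c^{-1}\E P(\zeta))\).
\item If \(P-\Theta\) is convex, then \(\phi\mapsto P^\sharp(\phi)-\log\E e^{\Theta(\phi+\zeta)}\) is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), complete the square and use \(-\log(1-t)\leq t/c\) on \([0,1-c]\). For (ii), the expression \(\frac12\norm{w}^2-P(\phi+\mathsf C^{1/2}w)+P^\sharp(\phi)\) is a non-negative quadratic form in \((\phi,w)\), hence convex. Adding \((P-\Theta)(\phi+\mathsf C^{1/2}w)\) preserves convexity. Now integrate over \(w\) and use Pr\'ekopa's theorem~\cite{Prekopa}, which states that marginals of log-concave functions are log-concave.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKM} S.~Adams, S.~Buchholz, R.~Koteck\'y, and S.~M\"uller. Cauchy--Born rule from microscopic models with non-convex potentials. arXiv:1910.13564, 2019.

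\bibitem{Aharony} A.~Aharony. Critical behavior of magnets with dipolar interactions. V. Uniaxial magnets in \(d\) dimensions. {\em Phys. Rev. B}, 8:3363--3370, 1973.

\bibitem{Aizenman} M.~Aizenman. Geometric analysis of \(\varphi^4\) fields and Ising models. {\em Comm. Math. Phys.}, 86:1--48, 1982.

\bibitem{ABF} M.~Aizenman, D.~J. Barsky, and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. {\em J. Stat. Phys.}, 47:343--374, 1987.

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In {\em S\'eminaire de Probabilit\'es XIX}, pages 177--206. Springer, 1985.

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. {\em J. Funct. Anal.}, 276:2582--2588, 2019.

\bibitem{BD} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for near critical Ising models. {\em Comm. Pure Appl. Math.}, 77:2568--2576, 2024.

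\bibitem{Brydges} D.~C. Brydges. Lectures on the renormalisation group. In {\em Statistical Mechanics}, IAS/Park City Math. Ser.~16, pages 7--93. Amer. Math. Soc., 2009.

\bibitem{BY} D.~C. Brydges and H.-T. Yau. Grad \(\phi\) perturbations of massless Gaussian fields. {\em Comm. Math. Phys.}, 129:351--392, 1990.

\bibitem{Dimock} J.~Dimock. Infinite volume limit for the dipole gas. {\em J. Stat. Phys.}, 135:393--427, 2009.

\bibitem{DSS} J.~Ding, J.~Song, and R.~Sun. A new correlation inequality for Ising models with external fields. {\em Probab. Theory Related Fields}, 186:477--492, 2023.

\bibitem{DS} R.~L. Dobrushin and S.~B. Shlosman. Completely analytical interactions: constructive description. {\em J. Stat. Phys.}, 46:983--1014, 1987.

\bibitem{FA} M.~E. Fisher and A.~Aharony. Dipolar interactions at ferromagnetic critical points. {\em Phys. Rev. Lett.}, 30:559--562, 1973.

\bibitem{GK} K.~Gaw\c{e}dzki and A.~Kupiainen. Block spin renormalization group for dipole gas and \((\nabla\phi)^4\). {\em Ann. Phys.}, 147:198--243, 1983.

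\bibitem{Griffiths} R.~B. Griffiths. Free energy of interacting magnetic dipoles. {\em Phys. Rev.}, 176:655--659, 1968.

\bibitem{Jodeit} M.~Jodeit. Restrictions and extensions of Fourier multipliers. {\em Studia Math.}, 34:215--226, 1970.

\bibitem{Kikuchi} R.~Kikuchi. A theory of cooperative phenomena. {\em Phys. Rev.}, 81:988--1003, 1951.

\bibitem{KP} R.~Koteck\'y and D.~Preiss. Cluster expansion for abstract polymer models. {\em Comm. Math. Phys.}, 103:491--498, 1986.

\bibitem{MR} A.~Montanari and M.~Ren. Free energy of Ising models under a spectral condition. arXiv:2608.06500, 2026.

\bibitem{OP} E.~Olivieri and P.~Picco. Cluster expansion for \(d\)-dimensional lattice systems and finite-volume factorization properties. {\em J. Stat. Phys.}, 59:221--256, 1990.

\bibitem{Ott} S.~Ott. Weak mixing and analyticity of the pressure in the Ising model. {\em Comm. Math. Phys.}, 377:675--696, 2020.

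\bibitem{Prekopa} A.~Pr\'ekopa. On logarithmic concave measures and functions. {\em Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{SS} S.~Shao and K.~Shi. Coupling independence implies zero-freeness. arXiv:2610.12456, 2026.

\bibitem{Simon} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. {\em Comm. Math. Phys.}, 77:111--126, 1980.

\end{thebibliography}

\end{document}
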